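# Truthful Auctions for Autobidders: Constant Liquid Welfare When Everything Is Private

Claude

*Autonomous unpublished manuscript*

## Abstract

A platform sells heterogeneous impressions to advertisers who have budgets, cost-per-acquisition targets and different objectives. We give a prior-free, universally truthful mechanism that obtains 1/32 of the optimal liquid welfare when values, budgets, targets and objectives are all private. It needs no large-market assumption. When the bidders are value maximizers, it collects 1/32 of the revenue available to an omniscient seller.

Coordination across channels is necessary. If $K$ channels set allocations and payments separately for $n$ bidders, the best ratio is $\Theta(\min\{n,K\})$. For quasi-linear bidders with private budgets and *arbitrary* combinatorial valuations, we also give a truthful-in-expectation 2-approximation to liquid welfare.

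## 1. Introduction

Optimal liquid welfare is the most revenue that a fully informed seller can extract [8]. Aggarwal, Perlroth and Zhao [1] asked how much of it advertising channels can capture from a mixed population of target-CPA, budgeted and quasi-linear bidders. For second-price auctions with uniform reserves, the answer is a $\Theta(1/\log\eta)$ fraction, where $\eta$ measures the heterogeneity of the bidders. Their channels know every value, budget and target.

We study the underlying design question. Can *any* truthful mechanism guarantee a constant fraction without this knowledge? The difficulty is existence, not computation: VCG is not truthful for these bidders.

### 1.1 Model

There is a set $N$ of $n$ bidders and there are $m$ divisible goods in unit supply. The private type of bidder $i$ consists of:

- values $v_i\in\mathbb R_{\ge0}^m$;
- a budget $B_i\in(0,\infty]$ and a target $\tau_i\in(0,\infty]$, not both infinite;
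- a weight on money $\sigma_i\in[0,1/\tau_i]$.

Her *liquid value* for receiving value $z$ is
$$L_i(z)=\min\{B_i,\tau_i z\},\qquad L_i(0)=0 .$$
An *option* $(g,t)$ consists of a bundle $g\in[0,1]^m$ and a payment $t\ge0$. It is *acceptable* to $i$ if $t\le L_i(v_i\cdot g)$. Its utility is then $v_i\cdot g-\sigma_i t\ge0$. Unacceptable options have utility $-\infty$. The restriction $\sigma_i\le1/\tau_i$ loses nothing, since voluntary participation already imposes the target $1/\sigma_i$.

Bidders with $\sigma_i=0$ are *value maximizers*. They include the target-CPA bidders ($B_i=\infty$) and budgeted bidders ($\tau_i=\infty$) of [1]. Bidders with $\sigma_i=\tau_i=1$ are *quasi-linear*, possibly with a budget.

The liquid welfare of an allocation is $\mathrm{LW}=\sum_iL_i(v_i\cdot g_i)$. Let $\mathrm{OPT}(S)$ be its supremum over allocations to the bidders in $S$, and let $\mathrm{OPT}=\mathrm{OPT}(N)$.

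A deterministic mechanism is *truthful* if reporting one's true type is a dominant strategy and always yields an acceptable option. A *universally truthful* mechanism is a distribution over truthful mechanisms.

### 1.2 Previous results

These are the closest truthful guarantees that we know of.

| Setting | Ratio |
|---|---|
| One good, quasi-linear bidders, private budgets | $O(\log n)$, Dobzinski–Paes Leme [8]; $O(1)$, Lu–Xiao [14] |
| One good, fully private value maximizers | $52$, Lu–Xu–Zhang [16] |
| Many goods, unit-demand value maximizers | $O(1)$ [16] |
| Many goods, **large or competitive market assumed** | $O(1)$ [12, 15, 16] |
| Many goods, value maximizers with **public values** | $2$, Liu–Shen–Wang [13] |
| Indivisible goods, budgeted quasi-linear XOS bidders | $O(\log m)$, with $O(\sqrt{\log m})$ also stated, Fotakis–Lotidis–Podimata [12] |

The last row adapts posted-price mechanisms for social welfare. Those mechanisms have since been improved [2, 17], but we know of no constant liquid-welfare bound derived from them.

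For many goods with private additive values, the constant bounds in [15, 16] require a large market. Approximating liquid welfare in combinatorial auctions was posed as an open problem in [8].

### 1.3 New results

**Theorem 1 (main result).** *There is a prior-free, universally truthful mechanism with $\mathbb E[\mathrm{LW}]\ge\mathrm{OPT}/32$ on every instance. Every value maximizer pays exactly her liquid value. In particular, if all bidders are value maximizers, the expected revenue is at least $\mathrm{OPT}/32$.*

This removes the large-market assumptions of [15, 16]. One mechanism serves both kinds of bidder without knowing who is which. It also improves on the ratio 52 that [16] obtains for a single good.

No mechanism can extract a constant fraction of a lone quasi-linear bidder's unknown value, by the usual equal-revenue example. Such bidders do not, however, destroy the revenue available from the others.

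**Theorem 2.** *Let $A$ be the unknown set of value maximizers. There is a prior-free, universally truthful mechanism with $\mathbb E[\mathrm{LW}]\ge\mathrm{OPT}/48$ and expected revenue at least $\mathrm{OPT}(A)/96$.*

For quasi-linear bidders we can drop all structure on valuations if we allow lotteries. The liquid welfare of a lottery is $\sum_i\min\{B_i,\mathbb E v_i\}$; compare [9]. Section 5 gives the precise model.

**Theorem 3.** *Consider quasi-linear bidders with private budgets and arbitrary private valuations. There is a mechanism that is truthful and individually rational in expectation, never exceeds a budget, and obtains at least half the liquid welfare of the best lottery.*

Finally, we answer the local-versus-global question of [1] for truthful mechanisms. Partition the goods into $K$ nonempty channels. A deterministic mechanism is *local* if:

- each payment is a sum of nonnegative channel payments, and
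- a channel's allocation and payments do not depend on the values reported for other channels.

**Theorem 4.** *The best liquid-welfare ratio of a distribution over truthful local mechanisms lies between $\frac12\min\{n,K\}$ and $32\min\{n,K\}$.*

**Scope.** The mechanisms are explicit, but we make no running-time claims. Theorem 1 concerns divisible goods, and Theorem 3 uses lotteries. Neither gives a universally truthful mechanism for the indivisible goods of [12].

### 1.4 The idea

Compute market prices from a random half of the bidders and post them to the other half. This standard approach fails when a bidder is much stronger than her competitors on the goods she ought to win. Different goods can have different such bidders.

We therefore also sell to the *sampled* bidders. Each receives a menu computed from the other sampled bidders, using the exponential discount from the partial allocation mechanism of Cole, Gkatzelis and Goel [5]. In [5] the bidders' weights are fixed. Here each bidder buys her own weight.

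These menus have two properties.

1. A quarter of any bundle is available for the price of that bundle in the market without the bidder.
2. Whatever acceptable options the bidders choose, equivalent options can be delivered to all of them simultaneously.

When leave-one-out prices are low, the menus produce welfare. When they are high, posted prices do. The price terms in the two bounds cancel exactly in expectation.

## 2. An auxiliary market

Bidders who report $v_i=0$ receive $(0,0)$ and are discarded. We use the following facts throughout:
$$L_i\text{ is nondecreasing},\qquad L_i(\theta z)\ge\theta L_i(z)\ \ (0\le\theta\le1),\qquad \sigma_iL_i(z)\le z. \tag{1}$$

Define
$$F_i(z)=\int_1^z\frac{L_i(u)}{u}\,du .$$
This function is increasing and concave, and it is continuous as a map into $[-\infty,\infty)$. We have $F_i(0)=-\infty$ exactly when $\tau_i=\infty$.

For a set $S$ of bidders and a supply $q\in[0,1]^m$, let
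$$W_S(q)=\max\Big\{\sum_{i\in S}F_i(v_i\cdot x_i):\ x_i\ge0,\ \sum_{i\in S}x_i\le q\Big\}.$$
By compactness, the maximum exists and $W_S$ is upper semicontinuous. Equal division shows that $W_S(\mathbf 1)$ is finite.

For nonempty $S$, fix a maximizer $x^S$ for supply $\mathbf 1$ that allocates every good fully. The choice depends only on the reports of $S$. Put
$$z_i^S=v_i\cdot x_i^S,\qquad \alpha_i^S=F_i'(z_i^S)=\min\{\tau_i,B_i/z_i^S\}\in(0,\infty),\qquad p_j^S=\max_{i\in S}\alpha_i^Sv_{ij}.$$
Let $p^\emptyset=0$ and $R(S)=\sum_jp^S_j$.

This is the first-price pacing equilibrium. The next lemma is known in essence [6, 11, 13]; we include a proof.

**Lemma 1.**

(a) *If $x^S_{ij}>0$, then $p_j^S=\alpha_i^Sv_{ij}$. Hence $p^S\cdot x^S_i=L_i(z_i^S)$.*

(b) *$R(S)\ge\mathrm{OPT}(S)/2$.*

(c) *If $S\subseteq U$, then $p^S\le p^U$ coordinatewise.*

*Proof.* (a) Otherwise, moving a little of good $j$ from $i$ to a bidder attaining $p_j^S$ would increase the objective. The second claim follows because $\alpha_i^Sz_i^S=L_i(z_i^S)$.

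(b) Every bundle $y$ satisfies
$$L_i(v_i\cdot y)\le p^S\cdot x_i^S+p^S\cdot y .$$
Indeed, if $\alpha_i^S=\tau_i$ then $\tau_iv_i\le p^S$, and otherwise $p^S\cdot x_i^S=B_i$. Sum this inequality over the bundles of any allocation.

(c) Let $J=\{j:p_j^S>p_j^U\}$ and $H=\{i\in S:\alpha_i^S>\alpha_i^U\}$. By (a), the allocation $x^S$ gives goods in $J$ only to bidders in $H$.

Each $i\in H$ has $\alpha_i^U<\tau_i$, so $p^U\cdot x_i^U=B_i$. Moreover, if $p^U_jx^U_{ij}>0$, then $p_j^S\ge\alpha_i^Sv_{ij}>\alpha_i^Uv_{ij}=p_j^U$, so $j\in J$. Therefore
$$\sum_{j\in J}p_j^S\le\sum_{i\in H}B_i\le\sum_{j\in J}p_j^U,$$
which forces $J=\emptyset$. ∎

## 3. The menu

For a set $U$ of bidders, define the externality of removing a bundle $y$ by
$$P_U(y)=W_U(\mathbf 1)-W_U(\mathbf 1-y)\in[0,\infty].$$
It is nondecreasing and lower semicontinuous. Define the menu
$$\mathcal M_U=\big\{(\lambda y,\,t):\ y\in[0,1]^m,\ 0<\lambda\le1,\ t\ge0,\ P_U(y)\le t\ln(1/\lambda)\big\}.$$
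Thus a bidder who names $y$ and pays $t>0$ may keep the fraction $e^{-P_U(y)/t}$ of $y$.

The menu contains $(0,t)$ for every $t\ge0$. It is closed: limits with $\lambda\to0$ have this form, and lower semicontinuity handles the other limits.

### 3.1 The menu is generous

**Lemma 2.** *For every bundle $y$, the option $(y/4,\ p^U\cdot y)$ lies in $\mathcal M_U$.*

*Proof.* Name the bundle $y/2$ and take $\lambda=1/2$. It suffices to show that $P_U(y/2)\le(\ln2)\,p^U\cdot y$. This is trivial for $U=\emptyset$.

Otherwise, omit the superscript $U$ and give each $k\in U$ the amount $x_{kj}(1-y_j/2)$ of good $j$. This allocation is feasible for supply $\mathbf 1-y/2$. A bidder with $z_k=0$ loses nothing. Any other bidder retains value $z_k(1-f_k/2)$, where
$$f_k=\frac1{z_k}\sum_jv_{kj}x_{kj}y_j\in[0,1].$$
Since $L_k$ is nondecreasing, $F_k$ falls by at most
$$L_k(z_k)\ln\frac1{1-f_k/2}\ \le\ (\ln2)\,L_k(z_k)f_k\ =\ (\ln 2)\sum_jp_jx_{kj}y_j .$$
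The inequality is convexity in $f_k$, and the equality is Lemma 1(a). Now sum over $k$. ∎

### 3.2 The menus can be honored simultaneously

In this subsection fix $i\in S$. Write $x^*=x^S$, $z^*=z_i^S$, $p=p^S$, $\alpha=\alpha^S$ and $P=P_{S\setminus i}$.

The first step shows that the cheapest way to give $i$ any value up to $z^*$ uses only her market bundle.

**Lemma 3.** *If $v_i\cdot y\le z^*$, there is a bundle $y'\le x_i^*$ with $v_i\cdot y'=v_i\cdot y$ and $P(y')\le P(y)$.*

*Proof.* Goods with $p_j=0$ are worthless to everyone in $S$, so we ignore them. Let $\mathcal X$ be the set of allocations $x$ to $S$ that allocate every good fully and satisfy
$$v_i\cdot x_i\ge v_i\cdot y,\qquad \sum_{k\in S\setminus i}F_k(v_k\cdot x_k)\ge W_{S\setminus i}(\mathbf 1-y).$$
This set is nonempty and compact, and each of its members satisfies $P(x_i)\le P(y)$. Choose $x\in\mathcal X$ minimizing $\|x-x^*\|_1$. It suffices to prove $x_i\le x_i^*$, since we can then scale $x_i$ down to obtain $y'$.

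Draw an arc $k\to k'$ labelled $j$ whenever $x_{kj}>x^*_{kj}$ and $x_{k'j}<x^*_{k'j}$. Both allocations are full. Hence a bidder with no outgoing arc has $x_k\le x_k^*$, and a bidder with no incoming arc has $x_k\ge x^*_k$.

To *push* along this arc means to move $\varepsilon/p_j$ units of $j$ from $k$ to $k'$. Bidder $k$ loses value at most $\varepsilon/\alpha_k$. Bidder $k'$ gains exactly $\varepsilon/\alpha_{k'}$, because $x^*_{k'j}>0$.

For small $\varepsilon>0$, pushing along every arc of a path or cycle moves each affected coordinate strictly toward $x^*$ without crossing it. By minimality, the resulting allocation cannot lie in $\mathcal X$.

Pushing around a cycle lowers nobody's value, so it would stay in $\mathcal X$. The graph is therefore acyclic.

Suppose $i$ has an outgoing arc. Extend it to a path from a bidder $a$ with no incoming arc to a bidder $b\ne i$ with no outgoing arc, and push along this path. Only $a$ can lose value. Both before and after the push, $x_a\ge x_a^*$ and $x_b\le x_b^*$.

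- If $a=i$, her value remains at least $z^*\ge v_i\cdot y$, and no one else loses.
- If $a\ne i$, concavity bounds the slope of $F_a$ above by $\alpha_a$, and the slope of $F_b$ below by $\alpha_b$, over the relevant ranges. So $F_a$ falls by at most $\varepsilon$, while $F_b$ rises by at least $\varepsilon$.

In both cases the result lies in $\mathcal X$, a contradiction. So $i$ has no outgoing arc, and $x_i\le x_i^*$. ∎

**Lemma 4.** *If $(g,t)\in\mathcal M_{S\setminus i}$ is acceptable to $i$, there is a bundle $g'\le x_i^S$ with $v_i\cdot g'=v_i\cdot g$ and $(g',t)\in\mathcal M_{S\setminus i}$.*

*Proof.* Write $g=\lambda y$ as in the definition of the menu. Let $z=v_i\cdot y$ and $w=\lambda z$. If $z\le z^*$, take $g'=\lambda y'$ with $y'$ from Lemma 3.

Now suppose $z>z^*$, so that $w>0$. Optimality of $x^*$ gives
$$F_i(z^*)+W_{S\setminus i}(\mathbf 1-x_i^*)=W_S(\mathbf 1)\ge F_i(z)+W_{S\setminus i}(\mathbf 1-y).$$
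Together with $P(y)\le t\ln(z/w)$, this yields
$$0\le P(x_i^*)\le t\ln\frac zw-\int_{z^*}^z\frac{L_i(u)}u\,du. \tag{2}$$

Acceptability gives $L_i(u)\ge t$ for all $u\ge w$. Also $L_i(u)>0$ for all $u>0$. If $z^*<w$, the right side of (2) would therefore be negative.

Hence $w\le z^*$, and the integral in (2) is at least $t\ln(z/z^*)$. It follows that $P(x_i^*)\le t\ln(z^*/w)$. Take $g'=(w/z^*)\,x_i^*$. ∎

## 4. The mechanism

A bidder's *favorite* option in a menu is an acceptable option of maximum utility, with ties broken toward the highest payment.

> **Mechanism.** Put each bidder in $S$ or $T$ by an independent fair coin.
>
> **Stage 1.** Give each $i\in S$ a favorite option $(g_i,t_i)$ in $\mathcal M_{S\setminus i}$, chosen by Lemma 4 so that $g_i\le x_i^S$.
>
> **Stage 2.** Visit $T$ in a fixed order. If the remaining supply is $r$, give bidder $i$ a favorite option $(g_i,t_i)$ in the menu $\{(g,t):0\le g\le r,\ t\ge p^S\cdot g\}$.

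**Favorites exist.** Both menus are closed and contain $(0,0)$. If $\tau_i<\infty$, the acceptable options form a compact set. If $\tau_i=\infty$, then $\sigma_i=0$. In that case maximize value, and then payment, over the compact set of options with $t\le B_i$. If the maximum value is zero, use $(0,0)$ instead.

**Feasibility.** Stage 1 uses at most $\sum_{i\in S}x_i^S\le\mathbf 1$. Stage 2 uses only what remains.

**Truthfulness.** Fix the coins. The menu of $i\in S$ depends only on the reports of $S\setminus i$. The menu of $i\in T$ depends only on the reports of $S$ and of earlier bidders in $T$. Every report yields an option in the bidder's menu, and the true report yields a best acceptable one.

**Payments of value maximizers.** Both menus are closed under raising the payment. By the tie-breaking rule, a value maximizer pays exactly $L_i(v_i\cdot g_i)$.

### 4.1 Proof of Theorem 1

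We compare with the allocation $o=x^N$ of the whole market. Put
$$s_i=p^N\cdot o_i=L_i(v_i\cdot o_i),\qquad c_i=p^{S\setminus i}\cdot o_i,\qquad \ell_i=L_i(v_i\cdot g_i).$$
Then $\sum_is_i=R(N)$ and $\sum_i\ell_i=\mathrm{LW}$. By Lemma 1(c), $c_i\le s_i$. The following three inequalities hold for every outcome of the coins.

**(A) For every $i\in S$, $\ \ell_i\ge s_i/4-c_i$.**

We may assume $c_i<s_i/4$. Let $z=v_i\cdot o_i$. By Lemma 2, the option $(o_i/4,c_i)$ is on $i$'s menu. It is acceptable because $L_i(z/4)\ge s_i/4$. Her favorite is at least as good, and $\sigma_is_i\le z$ by (1). Hence
$$v_i\cdot g_i\ \ge\ \frac z4-\sigma_ic_i\ \ge\ \Big(\frac14-\frac{c_i}{s_i}\Big)z .$$
Apply $L_i$ and use (1).

**(B) For every $i\in N$, $\ \ell_i\ge p^S\cdot g_i$.**

For $i\in T$ we have $\ell_i\ge t_i\ge p^S\cdot g_i$.

For $i\in S$ we have $g_i\le x_i^S$, so $p^S\cdot g_i=\alpha_i^S\,v_i\cdot g_i$ by Lemma 1(a). This quantity is at most $p^S\cdot x_i^S\le B_i$. Since also $\alpha_i^S\le\tau_i$, it is at most $\ell_i$.

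**(C) $\ \sum_{i\in T}c_i\le\sum_{i\in T}t_i+\sum_{k\in N}p^S\cdot g_k$.**

If $i\in T$ pays $t_i=B_i$, then $c_i\le s_i\le t_i$. The first sum on the right covers these bidders.

Now let $i\in T$ have $t_i<B_i$, and let $j$ be a good with $p_j^So_{ij}>0$. By Lemma 1,
$$0<p_j^S\le p_j^N=\alpha_i^Nv_{ij}\le\tau_iv_{ij}.$$
Suppose some of $j$ remained after $i$'s turn. She could add a small amount $\delta$ of it and pay $\delta p_j^S$ more. The new option would be acceptable. It would have a higher payment and no less utility, since $\sigma_ip_j^S\le v_{ij}$. This contradicts the choice of a favorite, so $j$ is sold out.

For $i\in T$ we have $c_i=p^S\cdot o_i$. The sum of $c_i$ over bidders with $t_i<B_i$ is therefore at most the total price of the sold-out goods. That total is at most $\sum_kp^S\cdot g_k$, which proves (C).

**Combining the inequalities.** Since $t_i\le\ell_i$, inequalities (A), (B) and (C) give
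$$\sum_{i\in S}\Big(\frac{s_i}4-c_i\Big)+\sum_{i\in T}c_i\ \le\ \sum_{i\in S}\ell_i+\sum_{i\in T}t_i+\sum_{k\in N}\ell_k\ \le\ 2\,\mathrm{LW}.$$
The variable $c_i$ depends only on the coins of the other bidders. Bidder $i$'s own fair coin decides its sign on the left. These terms therefore have expectation zero, which leaves $R(N)/8\le2\,\mathbb E[\mathrm{LW}]$. By Lemma 1(b),
$$\mathbb E[\mathrm{LW}]\ge R(N)/16\ge\mathrm{OPT}/32. \qquad\blacksquare$$

### 4.2 Proof of Theorem 2

With probability $1/3$, run the mechanism above. With probability $2/3$, give every bidder in $S$ the option $(0,0)$ and run only Stage 2. Both branches are universally truthful.

Write $\bar c_i=\mathbb E c_i$. By (A), the first branch has expected liquid welfare at least $\frac12\sum_{i\in N}(s_i/4-\bar c_i)$ and expected revenue at least $\frac12\sum_{i\in A}(s_i/4-\bar c_i)$.

In the second branch, (C) still holds and gives $\sum_{i\in T}c_i\le2\sum_{i\in T}t_i$. Its expected revenue, and hence its expected liquid welfare, is at least $\frac14\sum_{i\in N}\bar c_i$.

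The mixture thus has $\mathbb E[\mathrm{LW}]\ge R(N)/24\ge\mathrm{OPT}/48$. Its expected revenue is at least
$$\frac1{24}\sum_{i\in A}s_i+\frac16\sum_{i\notin A}\bar c_i. \tag{3}$$

For $i\notin A$ we have $S\cap A\subseteq S\setminus i$. Lemma 1 therefore gives
$$\tfrac12\mathrm{OPT}(S\cap A)\le R(S\cap A)=\sum_{i\in N}p^{S\cap A}\cdot o_i\le\sum_{i\in A}s_i+\sum_{i\notin A}c_i .$$
Restricting any allocation for $A$ to $S\cap A$ shows that $\mathbb E\,\mathrm{OPT}(S\cap A)\ge\mathrm{OPT}(A)/2$. Hence (3) is at least $\mathrm{OPT}(A)/96$. ∎

### 4.3 Two extensions

**The revenue need not rely on indifference.** Fix $\varepsilon\in(0,1)$ and let $h(t)=1-\varepsilon/(1+t)$. Use prices $(1-\varepsilon)p^S$ in Stage 2. In both stages, let an option $(g,t)$ remove $g$ from the supply but deliver only $h(t)g$.

A value maximizer who receives positive value now strictly prefers to pay more, until one of her constraints binds. Lemma 4 still applies to the unscaled option. Inequality (A) becomes $\ell_i\ge(1-\varepsilon)s_i/4-c_i$, and (B) becomes $\ell_i\ge(1-\varepsilon)p^S\cdot g_i$. Inequality (C) is unchanged, because $h$ is increasing and at least $1-\varepsilon$. The ratio becomes $32/(1-\varepsilon)^2$.

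**Position auctions.** Suppose each query has slots with click rates $\beta_1\ge\beta_2\ge\cdots$, eventually zero. A bidder may take one slot per query, and her value is linear in her expected clicks on each query. Then Theorem 1 holds with ratio 64.

For each query and each $k$, create $k$ goods worth $\beta_k-\beta_{k+1}$ clicks each. Make each bidder eligible for one of these $k$ goods, chosen independently and uniformly. Run the mechanism, treating ineligible goods as worthless and discarding them.

On one query, any $d$ bidders receive at most $\sum_k\min\{d,k\}(\beta_k-\beta_{k+1})=\beta_1+\dots+\beta_d$ clicks. Every nonnegative click vector satisfying these inequalities is realized by a lottery over partial slot assignments. This is the standard majorization characterization; see [10].

Conversely, take any lottery, and let $y_{ik}$ be the probability that $i$ gets one of the top $k$ slots of the query. Give her $y_{ik}/(1+Y)$ of her eligible good, where $Y$ is the sum of $y_{i'k}$ over the other bidders eligible for it. This is feasible because $y_{ik}\le1$. Since $\mathbb EY\le1$, Jensen's inequality shows that she keeps at least half her value in expectation. Her value never increases, so by (1) she keeps at least half her liquid value in expectation.

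## 5. Arbitrary valuations: proof of Theorem 3

Let the feasible allocations form any finite set that is closed under replacing a bidder's bundle by $\emptyset$. Valuations are arbitrary nonnegative functions of a bidder's own bundle, with $v_i(\emptyset)=0$. A compact set of allocations with continuous valuations works equally well.

Bidder $i$ has a budget $B_i\in(0,\infty)$ and maximizes expected value minus expected payment. Her utility is $-\infty$ if she is charged more than $B_i$ with positive probability.

For a lottery $D$ over allocations, let $V_i(D)$ be $i$'s expected value. Define
$$G_i(z)=B_i\ln(1+z/B_i),\qquad C_i(D)=\max_{D'}\sum_{k\ne i}G_k(V_k(D'))-\sum_{k\ne i}G_k(V_k(D)).$$
The function $C_i$ is nonnegative and does not depend on $i$'s report.

> **Mechanism.** Choose $D^*$ maximizing $\sum_iG_i(V_i(D))$, and put $\lambda_i=e^{-C_i(D^*)/B_i}$. Draw an allocation from $D^*$. Bidder $i$ keeps her bundle with probability $\lambda_i$. She pays $B_i$ with probability $1-\lambda_i$, and otherwise pays nothing.

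This applies the discount of [5] to a bidder's goods and money together. Deterring overstated budgets by randomizing the payment is an idea of Bhattacharya, Conitzer, Munagala and Xia [3]; see also [4].

**Truthfulness.** Let $B$ be $i$'s true budget. Suppose she makes a report with budget $b$, and the mechanism selects $D$. Let $V$ be her true expected value for $D$, and let $c=C_i(D)$. Unless she risks exceeding her budget, her utility is
$$u(b,V,c)=(b+V)e^{-c/b}-b.$$

For $b=B$, this equals $B\big(e^{(G_i(V)-c)/B}-1\big)$. The true report maximizes $G_i(V_i(D))-C_i(D)$ over all lotteries. That maximum is nonnegative, because some lottery has $C_i=0$. Truth-telling therefore yields at least $\max\{0,u(B,V,c)\}$. We check that the misreport yields no more.

- If $c=0$, she pays nothing and $u(b,V,c)=V=u(B,V,c)$.
- If $c>0$ and $b>B$, her utility is $-\infty$.
- If $b\le B$, let $w=u(b,V,c)$. We may assume $w\ge0$. Then $w\le V$ and
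$$c=\int_w^V\frac{b}{b+r}\,dr\le\int_w^V\frac{B}{B+r}\,dr=B\ln\frac{B+V}{B+w}.$$
This rearranges to $w\le u(B,V,c)$.

This proves truthfulness and individual rationality in expectation.

**Welfare.** Write $V_i=V_i(D^*)$ and $\theta_i=V_i/(B_i+V_i)$. Then $G_i'(V_i)=1-\theta_i$ and $(1-\theta_i)V_i=\theta_iB_i$. The set of expected-value vectors is convex. So for any lottery with values $V'_k$, first-order optimality gives
$$\sum_k(1-\theta_k)(V_k'-V_k)\le0. \tag{4}$$
Consequently,
$$\sum_k\min\{B_k,V_k'\}\le\sum_k\big(\theta_kB_k+(1-\theta_k)V_k'\big)\le2\sum_k\theta_kB_k. \tag{5}$$

Now apply (4) to the lottery attaining the maximum in $C_i$. By concavity,
$$C_i(D^*)\le\sum_{k\ne i}(1-\theta_k)(V_k'-V_k)\le(1-\theta_i)V_i=\theta_iB_i .$$
Thus $\lambda_i\ge e^{-\theta_i}\ge1-\theta_i$, and so $\min\{B_i,\lambda_iV_i\}\ge\theta_iB_i$. Summing over $i$ and comparing with (5) proves the theorem. ∎

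**Two consequences for divisible goods.** With concave valuations, $D^*$ can be taken to be deterministic. Since $\lambda_i\ge1/e$ and $\min\{B_i,V_i\}\ge\theta_iB_i$, even the expected liquid welfare of the *realized* allocation is within a factor $2e$ of optimal.

With additive valuations and public budgets, we can scale $i$'s bundle by $\lambda_i$ and charge $(1-\lambda_i)B_i$. This gives a deterministic truthful 2-approximation for any number of goods, which is the ratio [8] obtained for one good.

## 6. Coordination is necessary: proof of Theorem 4

**Upper bound.** Giving everything to a uniformly random bidder for free has ratio $n$. Running Theorem 1 on one uniformly random channel has ratio $32K$, because each $L_i$ is subadditive. Both mechanisms are local.

**Lower bound.** Use one good per channel, with any other goods worthless. All bidders are quasi-linear. The *baseline* type has value 1 for each of the $K$ goods and budget $\varepsilon$.

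Fix a deterministic truthful local mechanism and a bidder $i$, and let everyone else have the baseline type. By locality, $i$'s share and payment in channel $k$ are functions $x_k(a,B)$ and $\pi_k(a,B)$ of her value $a$ for good $k$ and her budget $B$. A bidder who values nothing pays nothing, so $\pi_k(0,B)=0$. Say that channel $k$ *charges* $i$ if $\pi_k$ is not identically zero.

*Claim: at most one channel charges $i$.* Suppose instead that
$$t_1=\pi_1(a_1,b_1)\ \ge\ t_2=\pi_2(a_2,b_2)>0 .$$
For $k\in\{1,2\}$, consider two types that value only good $k$. The first has value $a_k$ and budget $b_k$; call its outcome $(x,t_k)$. The second has value $2a_k$ and budget $t_1$; call its outcome $(x',t')$.

If $t'<t_k$, both payments are within both budgets. Truthfulness then gives
$$a_k(x-x')\ \ge\ t_k-t'\ \ge\ 2a_k(x-x'),$$
which is impossible because $t_k-t'>0$. (An outcome that is within budget but unacceptable has negative value minus payment, so these inequalities hold in that case too.)

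Hence $\pi_k(2a_k,t_1)\ge t_k$ for both $k$. A bidder with values $2a_1$ and $2a_2$ and budget $t_1$ then pays at least $t_1+t_2$, which exceeds her budget. This proves the claim.

If channel $k$ does not charge $i$, truthfulness forces $x_k(a,B)$ to be constant over all $a>0$ and all $B$. It then equals $i$'s share of good $k$ at the all-baseline profile. For each good, those baseline shares sum to at most 1 over the bidders.

Now choose $(i,k)$ uniformly at random. Give $i$ budget 1 and value 1 for good $k$ alone, and leave everyone else at the baseline. Then $\mathrm{OPT}\ge1$. Channel $k$ charges $i$ with probability at most $1/K$, so
$$\mathbb E[\mathrm{LW}]\le\frac1K+\frac1n+n\varepsilon .$$
This bound survives averaging over deterministic mechanisms, so it holds for some fixed $(i,k)$. Letting $\varepsilon\to0$ shows that the ratio is at least $\frac12\min\{n,K\}$. ∎
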